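# Anomalous Momentum Diffusion From Holography To All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vector perturbations of the charged AdS₅ black brane in Einstein-Maxwell-Chern-Simons theory, with backreaction and without a derivative expansion. We write the Gaussian Schwinger-Keldysh functional in terms of one anomaly-independent function, evaluated on a 2×2 matrix, and prove three results. First, the anomaly does not cancel at any order. At every nonzero momentum, all Taylor coefficients of the zero-frequency noise in the Chern-Simons coupling have a definite sign, and the series converges exactly up to the helical instability. Second, the momentum diffusion pole of each helicity stays simple and purely imaginary up to an explicit momentum, and its rate is strictly monotonic in the coupling. Whenever the helical instability occurs, its fastest growing mode is this pole. Third, the radius of convergence of the dispersion relation has an explicit upper bound, which is attained at large enough coupling. We also find the fifth-order dispersion coefficient in closed form.

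## 1 Introduction

The AdS/CFT correspondence [1] describes a strongly coupled plasma by a black brane in one higher dimension. The fluctuations and the dissipation of the plasma are both encoded in its Schwinger-Keldysh functional [2]. This functional can be computed on a complex radial contour which encircles the horizon [3, 4], and the method has been applied to momentum diffusion at finite charge density [5].

An anomalous current is modelled by a bulk Chern-Simons term. Ghosh and Momen [6] computed the Keldysh functional of a probe Maxwell-Chern-Simons field to second order in derivatives. They found no dependence on the Chern-Simons coupling and conjectured that the cancellation persists at higher orders. Rangamani, Virrueta and Zhou [7] then included the backreaction. They obtained an anomaly-dependent Gaussian action through fourth order in derivatives, as well as the leading cubic vertices. This extended the third-order chiral shear dispersion relation of Sahoo and Yee [8]. Related work includes probe effective actions with dynamical electromagnetism [9], frequency-dependent anomalous conductivities [10], and radial equations for all-order constitutive relations [11].

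Two questions cannot be settled at a finite order in derivatives.

The first concerns the helical instability of Nakamura, Ooguri and Park [12], which occurs in a band of momenta away from $k=0$. They noted that expansions around $k=0$ had not detected it. A growing shear mode also appears in truncated chiral hydrodynamics [13]. Is the helical instability the momentum diffusion mode, or a different one?

The second concerns convergence. Without the anomaly, the radius of convergence of the shear dispersion relation has been determined numerically [14–16]. For intermediate charges it coincides with an algebraic branch point [14, 16], although Jansen and Pantelidou point out that a proof is lacking.

The purpose of this paper is to treat the backreacted problem exactly in frequency, momentum and coupling. Result 1 shows that the anomaly enters the noise at every order with a fixed sign. In the probe model this disproves the conjecture of [6] at every derivative order. Result 2 follows the diffusion pole to finite momentum and identifies it with the helical instability. Result 3 bounds the radius of convergence for all parameters and determines it exactly on an explicit region. The master equation we use is due to [12, 7], and the contour method is that of [3–5]. We rederive both to fix normalizations.

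Section 2 describes the background, and section 3 the vector perturbation. Section 4 gives the on-shell action. In section 5 we construct the functional and prove Result 1. Section 6 treats the diffusion pole. Two appendices contain the remaining details.

## 2 Setup

We set the AdS radius, the horizon radius and $8\pi G_N$ to one. The action is

$$
S=\frac12\int d^5x\sqrt{-g}\left[R+12-\frac12\left(F_{ab}F^{ab}+\frac{\alpha}{4}\epsilon^{abcde}A_aF_{bc}F_{de}\right)\right],\tag{2.1}
$$

together with the Gibbons-Hawking term and the usual counter-terms. The coupling $\alpha$ is normalized as in [6]. With the boundary at $z=0$ and the horizon at $z=1$, the background is

$$
ds^2=\frac{1}{z^2}\left(-f\,dt^2+\frac{dz^2}{f}+d\vec x^{\,2}\right),\qquad \bar A=-\sqrt{\tfrac32}\,Qz^2\,dt,\tag{2.2}
$$

$$
f=1-(1+Q^2)z^4+Q^2z^6=(1-z^2)\,s(z),\qquad s=1+z^2-Q^2z^4 .\tag{2.3}
$$

We take $0<Q<\sqrt2$ and $\alpha\ge0$, and define

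$$
\tau=2\pi T=2-Q^2,\qquad m=8(1+Q^2),\qquad \nu=2\sqrt3\,Q,\qquad c=\frac{3\sqrt6}{2}\,\alpha Q.\tag{2.4}
$$

Then $f'(1)=-2\tau$ and $m-\nu^2=4\tau$. The R-charged $\mathcal N=4$ plasma has $c=4Q$. The tortoise coordinate is $x=\int_0^z dz/f$, the ingoing time is $v=t-x$, and $\beta=1/T$.

## 3 Vector perturbation

### 3.1 A two-derivative action and the master equation

We take the momentum along $x^3$, with $k>0$. For $i=1,2$ we replace $dx^i$ in the metric by $dx^i+h^i$, where $h^i$ is a one-form on $(t,z,x^3)$. We also add $a_i(dx^i+h^i)$ to the gauge field. As in [12], each $h^i$ is a Kaluza-Klein gauge field, with field strength $\mathcal F^i$. The Einstein-Maxwell terms give

$$
\tfrac12\sqrt{-g}\left[-\frac{\mathcal F^i_{ab}\mathcal F^{i\,ab}}{4z^2}-a_i\,\bar F^{ab}\mathcal F^i_{ab}-z^2(\partial a_i)^2\right].
$$

The Chern-Simons term adds a multiple of $\bar F_{zt}\,\vec a\cdot(\nabla\times\vec a)$, which is diagonal in the helicity $\eta=\pm1$. We choose the orientation so that it enters through

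$$
p=\eta\,c\,k .\tag{3.1}
$$

Let $\mathcal Z=kh_t+\omega h_3$. In the gauge $h_z=0$, with $\int_{\omega,k}=\sum_\eta\int d\omega\,d^3k/(2\pi)^4$, the quadratic action is

$$
S^{(2)}=\frac12\int_{\omega,k}\int dz\left[\frac{|h_t'|^2-f|h_3'|^2+|\mathcal Z|^2/f}{2z^3}-2\sqrt6\,Q\,\mathrm{Re}(a^*h_t')-\frac fz|a'|^2+\Big(\frac{\omega^2}{f}-k^2\Big)\frac{|a|^2}{z}+p\,z|a|^2\right].\tag{3.2}
$$

The $h_z$ constraint is $\omega(h_t'/z^3-2\sqrt6\,Qa)+kfh_3'/z^3=0$. We solve it by introducing a field $X$:

$$
\frac{h_t'}{z^3}-2\sqrt6\,Qa=-\frac{\sqrt2\,kX}{z^2},\qquad \frac{fh_3'}{z^3}=\frac{\sqrt2\,\omega X}{z^2}.\tag{3.3}
$$

The $h_t$ and $h_3$ equations then both reduce to

$$
\mathcal Z=\sqrt2\,f\,(2X-zX').\tag{3.4}
$$

We differentiate (3.4), use (3.3), and combine the result with the equation for $a$. For $\Psi=(X,a)^T$ this gives

$$
\Big(\frac fz\Psi'\Big)'+\Big(\frac{\omega^2}{f}-k^2\Big)\frac{\Psi}{z}-12Q^2z^3\Psi+z\,M\Psi=0,\qquad 
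M=\begin{pmatrix}m&\nu k\\ \nu k&p\end{pmatrix}.\tag{3.5}
$$

The anomaly appears only in the constant matrix $M$. Its eigenvalues are $\lambda_+=m+D$ and $\lambda_-=p-D$, where

$$
D=\tfrac12\left[p-m+\sqrt{(m-p)^2+4\nu^2k^2}\right]>0,\qquad D\,(D+m-p)=\nu^2k^2 .\tag{3.6}
$$

The quantity $D$ increases strictly with $p$. We will also use that, for any $\ell>0$,

$$
\ell<D\iff \ell\,(\ell+m-p)<\nu^2k^2 .\tag{3.7}
$$

By (3.4), the boundary value of $\Psi$ is the gauge-invariant source

$$
J=\Big(\frac{kh_t+\omega h_3}{2\sqrt2},\ a\Big)^T\Big|_{z=0}.\tag{3.8}
$$

The probe model of [6] is obtained by dropping $X$ and the term $12Q^2z^3$, so that $M$ becomes the number $p$.

### 3.2 The ingoing solution

Replace $M$ in (3.5) by a number $\lambda$. Let $\psi$ be the solution for which $e^{-i\omega x}\psi$ is analytic and equal to one at the horizon. We define

$$
\Delta(\omega,k,\lambda)=\psi(0),\qquad g(\omega,k,\lambda)=\lim_{z\to0}\left[\frac{f\psi'}{z\,\Delta}-(k^2-\omega^2)\ln z\right].\tag{3.9}
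$$

Neither function depends on $\alpha$. The quasinormal modes are the zeros of $\Delta$ at $\lambda=\lambda_\pm$. The Frobenius series at the horizon has poles only at $i\omega=\tau,2\tau,\dots$. Dividing by Euler's gamma function of $1-i\omega/\tau$ therefore turns $\Delta$ into an entire function $\hat\Delta$ of $(\omega,k^2,\lambda)$.

For real arguments, $\mathrm{Im}(\psi^*f\psi'/z)$ is independent of $z$. Comparing the two ends gives the familiar relation

$$
\mathrm{Im}\,g=\frac{\omega}{|\Delta|^2}.\tag{3.10}
$$

Below, a function evaluated at $\lambda=M$ is the matrix function defined through the eigenvalues of $M$.

## 4 Quadratic on-shell action

On shell, (3.2) is a total derivative. By (3.3), a boundary at small $z$ contributes

$$
\frac12\int_{\omega,k}\left[\frac{\mathcal Z^*X}{\sqrt2\,z^2}+\frac fz\,a^*a'\right]=\frac12\int_{\omega,k}\left[\frac fz\,\Psi^\dagger\Psi'+\frac{|\mathcal Z|^2}{4z^2}+O(z^2\ln^2z)\right],\tag{4.1}
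$$

where the second form follows from (3.4). The boundary curvature counter-term cancels $|\mathcal Z|^2/4z^2$. The logarithmic counter-terms perform the subtraction in (3.9).

The renormalized boundary term is therefore $\frac12\int J^\dagger O$, where $O$ is the finite part of $f\Psi'/z$. For the ingoing solution,

$$
O=G\,J,\qquad G=g(\omega,k,M).\tag{4.2}
$$

A change of scheme adds only real contact terms, polynomial in $\omega$ and $k$.

## 5 Schwinger-Keldysh contour and the influence functional

### 5.1 The functional to all orders

The radial contour of [3] runs from a boundary $L$, around the horizon, to a boundary $R$. At fixed $v$ the ingoing solution is single-valued on it. The outgoing solution is obtained by $\omega\to-\omega$ and acquires a factor $e^{-\beta\omega}$ [4]. Hence

$$
\begin{aligned}
J_L&=C_{\rm in}+C_{\rm out}, & O_L&=GC_{\rm in}+G^*C_{\rm out},\\
J_R&=C_{\rm in}+e^{-\beta\omega}C_{\rm out}, & O_R&=GC_{\rm in}+e^{-\beta\omega}G^*C_{\rm out}.
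\end{aligned}\tag{5.1}
$$

Let $J_a=(J_R+J_L)/2$, $J_d=J_R-J_L$ and $n_B=(e^{\beta\omega}-1)^{-1}$. Then

$$
C_{\rm out}=-(1+n_B)J_d,\qquad C_{\rm in}=J_a+(n_B+\tfrac12)J_d .
$$

Substituting in $W=\frac12\int(J_R^\dagger O_R-J_L^\dagger O_L)$ and using (3.10), we find

$$
W=\int_{\omega,k}\left[\mathrm{Re}\big(J_d^\dagger\,G\,J_a\big)+\frac i2\,J_d^\dagger N J_d\right],\qquad N=\omega\coth\frac{\beta\omega}{2}\ \,|\Delta|^{-2}\Big|_{\lambda=M}.\tag{5.2}
$$

Here $N$ is the noise matrix of the momentum and charge currents. No derivative expansion has been made.

We can now see where the cancellation in [6] comes from. Let a tilde denote the amplitude at $(-\omega,-\vec k)$. The same functional reads

$$
W=\frac12\int_{\omega,k}\left[(e^{\beta\omega}-1)\,\tilde C_{\rm out}^T\,G\,C_{\rm in}+(e^{-\beta\omega}-1)\,\tilde C_{\rm in}^T\,G^*C_{\rm out}\right].
$$

The expressions in [6] do not distinguish $\tilde C$ from $C$. If the two are identified, the real part of $G$ drops out at leading order in $\beta\omega$, and the leading anomalous term is lost with it.

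### 5.2 The anomaly contributes at every order

Let $\lambda_1(k)$ be the lowest value of $\lambda$ for which $\Delta(0,k,\lambda)=0$, and define

$$
p_c(k)=\lambda_1-\frac{\nu^2k^2}{\lambda_1-m}.\tag{5.3}
$$

This is the value of $p$ at which $\lambda_+=\lambda_1$. Appendix A shows that a growing mode exists exactly when $p>p_c$.

**Result 1.** *Fix $k>0$. Then $p_c>0$, and each entry of $N(\omega=0)$ is a power series in $p=\eta ck$ whose coefficients are all strictly positive. Its radius of convergence is $p_c$. The same holds for $G(\omega=0)$, apart from its constant term.*

*In particular, if $\alpha>0$ and $ck<p_c$, every entry of the zero-frequency noise is strictly larger for $\eta=+$ than for $\eta=-$. The two helicities can have equal noise only at a discrete set of real frequencies.*

**Proof.** At $\omega=0$ the scalar equation is $H\psi=\lambda\psi$, with

$$
H\psi=-\frac1z\Big(\frac fz\psi'\Big)'+\Big(\frac{k^2}{z^2}+12Q^2z^2\Big)\psi .
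$$

We impose $\psi(0)=0$ and regularity at the horizon. Then $H$ is a positive self-adjoint operator in the measure $z\,dz$, and its eigenvalues are the zeros of $\Delta(0,k,\cdot)$. By the maximum principle, $K=H^{-1}$ has a strictly positive kernel for $z,z'\in(0,1]$.

Let $\psi_\lambda=\psi/\Delta$, so that $\psi_\lambda(0)=1$. The function $\psi_0$ is positive, and $\psi_\lambda=\psi_0+\lambda K\psi_\lambda$. Evaluating at the horizon gives

$$
\frac1{\Delta(0,k,\lambda)}=\sum_{j\ge0}\lambda^j\,(K^j\psi_0)(1).\tag{5.4}
$$

Integrating the Wronskian of $\psi_0$ and $\psi_\lambda$ gives

$$
g(0,k,\lambda)-g(0,k,0)=\lambda\int_0^1 z\,\psi_0\psi_\lambda\,dz=\sum_{j\ge0}\lambda^{j+1}\int_0^1z\,\psi_0\,K^j\psi_0\,dz .\tag{5.5}
$$

All coefficients in both series are strictly positive. Both functions are meromorphic, with nearest pole at $\lambda_1$. It follows that

$$
N(0)=\frac{2T}{\Delta(0,k,M)^2}=\sum_j n_jM^j,\qquad n_j>0,
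$$

and that the sum converges when the spectral radius of $M$ is below $\lambda_1$.

Next we show that $p_c>0$. Putting $\psi=z^2\varphi$ in the ground state equation gives

$$
\lambda_1-m=\frac{\int z^3(f\varphi'^2+k^2\varphi^2)\,dz}{\int z^5\varphi^2\,dz}>k^2 .
$$

At $p=0$, (3.6) gives $D<\nu^2k^2/m<k^2$. Thus $\lambda_+<\lambda_1$ at $p=0$, and so $p_c>0$.

For $0\le p<p_c$ the entries of $M$ are non-negative, and its spectral radius is $\lambda_+<\lambda_1$. Each entry of $M^j$ is a polynomial in $p$ with non-negative coefficients. Since $m$ and $\nu k$ are positive, the coefficient of $p^l$ is strictly positive when $j\ge l+2$. We may rearrange this sum of non-negative terms in powers of $p$. The result has strictly positive coefficients and converges for $|p|<p_c$.

As $p\to p_c$, the eigenvalue $\lambda_+$ reaches the pole. The projector on $\lambda_+$ has no zero entry, so every entry of $N(0)$ diverges. The argument for $G$ is identical, starting from (5.5).

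Finally, the difference between the two helicities is twice the odd part of the series, which is positive. By (3.10), $\Delta$ has no zero at real $\omega\neq0$. The difference is therefore real-analytic in $\omega$, and its zeros are isolated. ∎

The same proof applies to the probe model, with $M=p$. There the coefficients in (5.4) and (5.5) remain positive at $k=0$. A term $\alpha^lk^l$ is therefore present in the Keldysh functional at every order $l$ of the derivative expansion.

At first order we can take $\psi\simeq1$, so that $f\psi'/z=p(1-z^2)/2$. This gives

$$
G_{\rm probe}=i\omega+\frac{\eta ck}{2}+\dots,\qquad N_{\rm probe}=2T\Big(1+\frac{I_0}{2}\,\eta ck+\dots\Big),\tag{5.6}
$$

where

$$
I_n=\int_0^1\frac{u^n\,du}{1+u-Q^2u^2},\qquad I_0=\frac1\zeta\ln\frac{3+\zeta}{3-\zeta},\qquad \zeta=\sqrt{1+4Q^2}.\tag{5.7}
$$

The two anomalous terms in (5.6) are the chiral magnetic response and the noise associated with its frequency dependence [10].

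## 6 The momentum diffusion pole

### 6.1 Finite momentum and the helical instability

Let $k_\eta$ be the smallest root greater than $\sqrt{3\tau}$ of the quartic

$$
(k^2-3\tau)(k^2-3\tau+m-\eta ck)=\nu^2k^2 .\tag{6.1}
$$

By (3.7), $k^2-D<3\tau$ for $0\le k<k_\eta$, with equality at $k_\eta$. This is the momentum of the first pole-skipping point, in the sense of [17].

**Result 2.** *For every $0<Q<\sqrt2$ and $\alpha\ge0$, the following hold.*

*(a) For $0<k<k_\eta$, the matrix $G$ has a simple pole at $\omega=-i\Gamma_\eta(k)$, with $\Gamma_\eta$ real and less than $2\pi T$. There is no pole above it on the imaginary axis. The function $\Gamma_\eta$ is real-analytic on $[0,k_\eta)$ and vanishes at $k=0$, so it is the momentum diffusion mode.*

*(b) At fixed $k$, the rate $\Gamma_\eta$ is strictly decreasing in $\eta\alpha$. For $\alpha>0$ we have $k_-<k_+$, and $\Gamma_+<\Gamma_-$ on $(0,k_-)$.*

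*(c) Suppose that a vector mode with $\mathrm{Im}\,\omega>0$ exists at momentum $k$. Then $\eta=+$, $k^2-ck+4\tau<0$ and $k<k_+$. The fastest growing mode at this momentum is $\omega=-i\Gamma_+(k)$.*

The proof is given in Appendix A. Part (c) answers the first question of the introduction. Whenever the brane is unstable, the diffusion pole can be followed along real $k$ into the unstable band. It meets no other pole on the way, and it becomes the dominant growing mode.

### 6.2 Solution in the hydrodynamic expansion

For $\lambda=m+D$ and $\omega=-i\Gamma$, the function $\varphi=\psi/z^2$ obeys

$$
(z^3f\varphi')'=z^3\Big(\frac{\Gamma^2}{f}+k^2-Dz^2\Big)\varphi .\tag{6.2}
$$

We use the flow variable $y=z^3f\varphi'/\varphi$, as in [18]. The mode is normalizable if $y=O(z^4)$, and it is ingoing if $y(1)=\Gamma$.

For a bounded function $\rho$ on $[0,1]$, define $y_\rho(z)=\int_0^zt^3\rho(t)\,dt$. Setting $y=y_\rho$ turns the whole problem into

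$$
\rho=k^2-Dz^2+B(\rho,\rho),\qquad \Gamma=y_\rho(1),\tag{6.3}
$$

where

$$
B(\rho,\sigma)=\frac1f\left[y_\rho(1)\,y_\sigma(1)-\frac{y_\rho\,y_\sigma}{z^6}\right].\tag{6.4}
$$

All orders follow from $\rho_1=k^2-Dz^2$ and $\rho_n=\sum_{i+j=n}B(\rho_i,\rho_j)$. A different recursion for the neutral brane is given in [19]. The first two steps give

$$
\Gamma=\frac{k^2}{4}-\frac D6+\frac{I_1}{32}k^4-\frac{I_1+I_2}{24}k^2D+\frac{I_1+I_2+I_3}{72}D^2+\dots,\tag{6.5}
$$

where the omitted terms are cubic in $(k^2,D)$.

We now insert

$$
D=\frac{\nu^2k^2}{m-p}-\frac{\nu^4k^4}{(m-p)^3}+O(k^6),
$$

and use the identities $Q^2I_2=I_0+I_1-1$ and $Q^2I_3=I_1+I_2-\frac12$. The result is

$$
\begin{aligned}
\Gamma_\eta={}&\frac{k^2}{4(1+Q^2)}-\frac{\eta\,c\,Q^2}{32(1+Q^2)^2}\,k^3+\left[\frac{1-I_0}{32(1+Q^2)}+\frac{Q^2(8Q^2-4-c^2)}{256(1+Q^2)^3}\right]k^4\\
&+\frac{\eta\,c\,Q^2\,(28Q^2-8-c^2)}{2048(1+Q^2)^4}\,k^5+O(k^6).
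\end{aligned}\tag{6.6}
$$

The first two terms agree with [8], and the $k^4$ term is the order reached in [7]. In the new $k^5$ term all logarithms cancel. For the $\mathcal N=4$ plasma its coefficient is

$$
\frac{\eta\,Q^3(3Q^2-2)}{128\,(1+Q^2)^4}.
$$

### 6.3 Radius of convergence

The square root in (3.6) has branch points at $k=m/(\eta c\pm2i\nu)$. Their modulus is

$$
k_*=\frac{8(1+Q^2)}{\sqrt{c^2+48Q^2}} .\tag{6.7}
$$

For $c=0$ these are the branch points of [14, 16].

**Result 3.** *The radius of convergence $R$ of the series (6.6) satisfies $0<R\le k_*$ for all $0<Q<\sqrt2$ and $\alpha\ge0$. If*

$$
3k_*^2<8\tau\qquad\text{and}\qquad(8\tau-3k_*^2)^2\ge14k_*^4+112\,\tau\nu k_*,\tag{6.8}
$$

*then $R=k_*$. For each $Q$, condition (6.8) holds at all sufficiently large $\alpha$. For sufficiently large $\alpha$, the series also sums to a negative rate $\Gamma_+$ at some real $k<R$.*

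**Proof.** Result 2(a) gives $R>0$.

Suppose that $R>k_*$. Near $k=0$ we have $\hat\Delta(-i\Gamma_\eta(k),k^2,\lambda_+(k))=0$. Continue this identity along a loop which starts at $k=0$, stays inside $|k|<R$, and encircles one branch point. The function $\Gamma_\eta$ is single-valued on the disc, while $\lambda_+$ turns into $\lambda_-$. Since $\lambda_-(0)=0$, we obtain $\Delta(0,0,0)=0$.

But at $\omega=k=\lambda=0$ the regular solution is proportional to $1-\nu^2z^2/m$, which does not vanish at the boundary. This contradiction proves $R\le k_*$.

Appendix B shows that $\Gamma_\eta$ is holomorphic on $|k|<k_*$ when (6.8) holds, which gives $R=k_*$. Since $k_*\to0$ as $\alpha\to\infty$, condition (6.8) holds at large $\alpha$.

For the last statement, Appendix A shows that $\Gamma_+<0$ whenever $\frac32k^2-ck+8<0$. Take $k=(8+4Q^2)/c$. At large $c$ the left-hand side tends to $-4Q^2$, while $ck_*\to8+8Q^2$. This momentum is therefore unstable and lies inside the disc. ∎

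Thus, at large coupling, the convergent hydrodynamic series itself predicts the helical instability.

The region (6.8) also contains plasmas with no growing vector mode. By Result 2(c) there is none when $c^2=16\tau$, and in that case $k_*^2=2(1+Q^2)$. At $Q=1/30$ the two sides of the second inequality in (6.8) are $99.7$ and $92.7$, so $R=k_*$. For the $\mathcal N=4$ plasma we obtain the bound $R\le(1+Q^2)/Q$.

## 7 Conclusion

We have analyzed the Gaussian Schwinger-Keldysh functional of anomalous momentum diffusion with backreaction and to all orders in derivatives. The anomaly enters through one entry of a constant matrix. It contributes to the zero-frequency noise with a fixed sign at every order, and this noise diverges at the onset of the helical instability. The fastest growing helical mode is the continuation of the diffusion pole. The hydrodynamic series for that pole converges at most up to $k_*$, and exactly up to $k_*$ when (6.8) holds.

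Several questions remain open. Condition (6.8) is only sufficient and does not cover the $\mathcal N=4$ coupling. Result 2 does not compare the diffusion pole with damped poles off the imaginary axis. We have also not treated the extremal brane, the mixed gravitational anomaly, or the non-Gaussian vertices of [7].

## A Details of the diffusion pole at finite momentum

Take real $\Gamma<\tau$, and put $\psi=z^2e^{\Gamma x}F$ and $\delta=\lambda-m$. The master equation becomes

$$
(z^3fF')'+2\Gamma z^3F'+(3\Gamma z^2-k^2z^3+\delta z^5)F=0 .\tag{A.1}
$$

A quasinormal mode is a solution regular at both ends. After multiplication by $w=e^{2\Gamma x}\sim(1-z)^{-\Gamma/\tau}$, this is a Sturm-Liouville problem for $\delta$. The weight is integrable because $\Gamma<\tau$. The lowest eigenvalue is

$$
\delta_0(\Gamma,k)=\inf_{F\in C^1[0,1]}\frac{\int_0^1w\left[z^3fF'^2+(k^2z^3-3\Gamma z^2)F^2\right]dz}{\int_0^1w\,z^5F^2\,dz}.\tag{A.2}
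$$

Both endpoints are of Bessel type, and the natural boundary conditions of (A.2) select the regular solutions. Standard Sturm-Liouville theory then gives a discrete spectrum and a positive ground state $F$. The ground state corresponds to a simple zero of $\Delta$ in $\lambda$, so $\delta_0$ is analytic in $\Gamma$ and $k^2$.

**Limits.** For $\Gamma\le0$, (A.2) gives

$$
\delta_0\ge k^2+3|\Gamma|.\tag{A.3}
$$

As $\Gamma\to\tau$, the normalized measure $w\,dz$ concentrates at $z=1$. The trial function $F=1$ then gives

$$
\limsup_{\Gamma\to\tau}\delta_0\le k^2-3\tau .\tag{A.4}
$$

**Monotonicity.** We claim that

$$
\delta_0(\Gamma,k)>k^2-3\tau\quad\Longrightarrow\quad\partial_\Gamma\delta_0<0 .\tag{A.5}
$$

Differentiate (A.1) with respect to $\Gamma$, multiply by $wF$ and integrate. The boundary terms vanish, because $wz^3f$ vanishes at both ends. With $\chi=z^{3/2}F$ we obtain

$$
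\partial_\Gamma\delta_0\int_0^1w\,z^5F^2\,dz=-\int_0^1w\,(\chi^2)'\,dz .\tag{A.6}
$$

It is therefore enough to show that $\chi'>0$.

Equation (A.1) is equivalent to $(wf\chi')'=wU\chi$. In terms of $u=z^2$,

$$
uU=\frac34+k^2u-\Big(\delta_0+\frac{27}{4}(1+Q^2)\Big)u^2+\frac{39}{4}Q^2u^3 .\tag{A.7}
$$

By Descartes' rule of signs, this cubic has at most two positive roots. It is positive at $u=0$. At $u=1$ it equals $k^2-\delta_0-3\tau$, which is negative by assumption. Hence it has exactly one root in $(0,1)$.

It follows that $wf\chi'$ first increases and then decreases. It vanishes at both ends, so it is positive in between. This proves (A.5).

**Parts (a) and (b).** Suppose that $k^2-D<3\tau$. By (A.3) and (A.4), the equation $\delta_0(\Gamma,k)=D$ has a solution $\Gamma_\eta<\tau$. By (A.5), the derivative $\partial_\Gamma\delta_0$ is strictly negative at every solution, so the solution is unique.

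The same nonzero derivative makes the zero of $\Delta$ simple in $\omega$. By the implicit function theorem, it also makes $\Gamma_\eta$ analytic in $k$. At $k=0$ we have $D=0$, and the solution is $\Gamma=0$ with $F=1$.

For $\Gamma<\Gamma_\eta$ we have $\delta_0>D>\lambda_--m$. Neither eigenvalue of $M$ then gives a mode, so there is no higher pole on the imaginary axis. This proves (a).

By (A.5), $\Gamma_\eta$ decreases strictly with $D$. Since $D$ increases strictly with $p$, part (b) follows.

**Growing modes.** If $\mathrm{Im}\,\omega>0$, the ingoing solution decays at the horizon. Multiplying the master equation by $\psi^*$ and integrating shows that $\omega^2$ is real. Hence $\omega=-i\Gamma$ with $\Gamma<0$, and $D\ge\delta_0(\Gamma,k)$.

By (A.3) and (A.5), $\delta_0$ decreases strictly on $\Gamma\le0$ and is unbounded above. A growing mode therefore exists exactly when

$$
D>\delta_0(0,k)=\lambda_1-m ,
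$$

which is the condition $p>p_c$ used in section 5.

The trial function $F=1$ gives $\delta_0(0,k)\le\frac32k^2$. By (3.7), the condition $D>\frac32k^2$ is equivalent to $\frac32k^2-p+8<0$. This is the sufficient condition for instability used in section 6.3.

**Part (c).** Suppose that a growing mode exists at momentum $k_0$. Then $D>k_0^2$ by (A.3). Using (3.7) and $m-\nu^2=4\tau$, this becomes

$$
k_0^2-\eta ck_0+4\tau<0 .\tag{A.8}
$$

Hence $\eta=+$ and $c>4\sqrt\tau$. Let $k_1$ be the smaller root of the quadratic in (A.8). The product of the roots is $4\tau$, so $k_1<2\sqrt\tau$.

We now show that $k^2-D<3\tau$ on all of $(0,k_0]$. There are three cases.

- If $k_1\le k\le k_0$, then $D\ge k^2$.
- If $k^2\le3\tau$, the claim follows from $D>0$.
- Otherwise $3\tau<k^2<4\tau$. Put $\ell=k^2-3\tau$, so that $0<\ell<\tau$. Since $p=ck>4\sqrt3\,\tau>5\tau$, we have $\ell+m-p=\ell+4\tau+\nu^2-p<\nu^2$. Thus $\ell(\ell+m-p)<\nu^2k^2$, and (3.7) gives $\ell<D$.

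Therefore $k_0<k_+$. All growing modes lie on the imaginary axis, and by part (a) the highest pole on that axis is $-i\Gamma_+(k_0)$. This proves (c).

## B Details of the convergence estimate

**The function $D(k)$.** It is holomorphic for $|k|<k_*$, and $D/k\to0$ as $k\to0$.

Suppose that $D=\nu ke^{i\theta}$ at some $k\neq0$, with $\theta$ real. Then (3.6) gives $m=k(\eta c-2i\nu\sin\theta)$, which requires $|k|\ge k_*$. By continuity,

$$
|D|\le\nu|k|\qquad\text{for }|k|<k_* .\tag{B.1}
$$

**Bounds on $B$.** We use the supremum norm on $[0,1]$. Since $\tau\le2$,

$$
s=(1-z^2)(1+2z^2)+\tau z^4\ge\frac\tau2(1+z^2).\tag{B.2}
$$

Let $\|\rho\|\le1$. Splitting the integral for $y_\rho(1)$ at $z$ gives

$$
\begin{aligned}
|y_\rho(1)-y_\rho/z^2|&\le\tfrac14(1-z^2)(1+2z^2),\\
|y_\rho(1)-y_\rho/z^3|&\le\tfrac14(1-z)(1+2z+2z^2+2z^3),\\
|y_\rho(1)+y_\rho/z^3|&\le\tfrac14(1+z).
\end{aligned}
$$

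Directly from (6.4), we have $B(1,1)=1/(16s)$ and $B(1,\rho)=[y_\rho(1)-y_\rho/z^2]/(4f)$. For general arguments we use

$$
ab-a'b'=\tfrac12\left[(a-a')(b+b')+(a+a')(b-b')\right].
$$

On $[0,1]$ we have $1+2z^2\le\frac32(1+z^2)$ and $1+2z+2z^2+2z^3\le\frac72(1+z^2)$. Together with (B.2), these give

$$
\|B(1,1)\|\le\frac1{8\tau},\qquad\|B(1,\rho)\|\le\frac{3\|\rho\|}{16\tau},\qquad\|B(\rho,\sigma)\|\le\frac{7\|\rho\|\|\sigma\|}{16\tau}.\tag{B.3}
$$

**The fixed point.** With $\rho=k^2+e$, equation (6.3) reads

$$
e=-Dz^2+k^4B(1,1)+2k^2B(1,e)+B(e,e).\tag{B.4}
$$

By (B.3), its majorant is

$$
E=|D|+\frac{|k|^4}{8\tau}+\frac{3|k|^2}{8\tau}E+\frac{7}{16\tau}E^2 .
$$

This quadratic has two distinct non-negative roots if

$$
3|k|^2<8\tau,\qquad(8\tau-3|k|^2)^2>14|k|^4+112\,\tau|D| .\tag{B.5}
$$

In that case the right-hand side of (B.4) maps the ball whose radius is the smaller root into itself, and it is a contraction there. The iterates starting from $e=0$ are polynomials in $(k^2,D)$, and they converge locally uniformly. By (B.1) and (6.8), condition (B.5) holds throughout $|k|<k_*$. Hence $\Gamma=y_\rho(1)$ is holomorphic on that disc.

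It remains to identify this function with the diffusion pole. Define $\varphi=\exp\int_0^z y_\rho/(z^3f)\,dz$, which solves (6.2) and is regular at $z=0$. The function $F=e^{-\Gamma x}\varphi$ has $F'/F=(y_\rho/z^3-\Gamma)/f$, which is bounded at the horizon.

For small $k$ this excludes the second Frobenius solution, which behaves as $(1-z)^{\Gamma/\tau}$, or as a logarithm when $\Gamma=0$. So $F$ is a quasinormal mode whose frequency vanishes at $k=0$. Since that zero of $\Delta$ is simple, $\Gamma=\Gamma_\eta$ near $k=0$. This completes the proof of Result 3.

## References

[1] J. M. Maldacena, hep-th/9711200; S. S. Gubser, I. R. Klebanov and A. M. Polyakov, hep-th/9802109; E. Witten, hep-th/9802150.

[2] C. P. Herzog and D. T. Son, *Schwinger-Keldysh propagators from AdS/CFT correspondence*, hep-th/0212072.

[3] P. Glorioso, M. Crossley and H. Liu, *A prescription for holographic Schwinger-Keldysh contour in non-equilibrium systems*, arXiv:1812.08785.

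[4] C. Jana, R. Loganayagam and M. Rangamani, *Open quantum systems and Schwinger-Keldysh holograms*, arXiv:2004.02888.

[5] T. He, R. Loganayagam, M. Rangamani and J. Virrueta, *An effective description of momentum diffusion in a charged plasma from holography*, arXiv:2108.03244.

[6] J. K. Ghosh and M. A. Momen, *An effective theory of anomalous momentum diffusion from holography*, arXiv:2208.04992.

[7] M. Rangamani, J. Virrueta and S. Zhou, *Anomalous hydrodynamics effective actions from holography*, arXiv:2306.01055.

[8] B. Sahoo and H.-U. Yee, *Holographic chiral shear waves from anomaly*, arXiv:0910.5915.

[9] M. Baggioli, Y. Bu and X. Sun, *Chiral anomalous magnetohydrodynamics in action: effective field theory and holography*, arXiv:2412.02361.

[10] H.-U. Yee, *Holographic chiral magnetic conductivity*, arXiv:0908.4189; Y. Bu, M. Lublinsky and A. Sharon, *Anomalous transport from holography: Part I*, arXiv:1608.08595.

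[11] Karthik R. et al., *All-order linearized hydrodynamics of charged holographic plasmas*, arXiv:2611.26279.

[12] S. Nakamura, H. Ooguri and C.-S. Park, *Gravity dual of spatially modulated phase*, arXiv:0911.0679.

[13] *Chiral vortical instability*, arXiv:2503.17441.

[14] B. Withers, *Short-lived modes from hydrodynamic dispersion relations*, arXiv:1803.08058.

[15] S. Grozdanov, P. K. Kovtun, A. O. Starinets and P. Tadić, *The complex life of hydrodynamic modes*, arXiv:1904.12862; N. Abbasi and S. Tahery, arXiv:2007.10024.

[16] A. Jansen and C. Pantelidou, *Quasinormal modes in charged fluids at complex momentum*, arXiv:2007.14418.

[17] M. Blake, R. A. Davison and D. Vegh, *Horizon constraints on holographic Green's functions*, arXiv:1904.12883.

[18] N. Iqbal and H. Liu, *Universality of the hydrodynamic limit in AdS/CFT and the membrane paradigm*, arXiv:0809.3808.

[19] P. Arnaudo, *Shear mode transport coefficients from multiple polylogarithms*, arXiv:2602.06120.
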